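\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Open Problem}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1:} \ \textit{#2}\smallskip}

\title{Multipartite hypergraphs reaching Ryser's bound\\ need many edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Let $f(r)$ be the least number of edges that an intersecting
  $r$-partite hypergraph with covering number at least $r-1$ can have.
  Aharoni, Bar\'at and Wanless proved that $f(r)\ge3.052r+O(1)$, and a
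  recent argument of Sivashankar raises the constant to $3.053$. We
  prove that $f(r)\ge5.86r$ for all sufficiently large $r$.

  We also determine, asymptotically, the largest covering number of an
  intersecting $r$-uniform hypergraph of maximum degree $d$, for each
  $d\le7$. It is $(1-1/d+o(1))r$, whether or not the hypergraph is
  required to be $r$-partite. Both results come from a method of
  rounding fractional covers that makes no assumption about the sizes
  of the intersections of edges.

\bigskip
Keywords: intersecting hypergraph; covering number; Ryser's conjecture;
fractional cover; semi-random method.
\end{abstract}

\section{Introduction}

The edges of a hypergraph $H$ will also be called {\em lines}, and $|H|$
is their number. We write $d(v)$ for the degree of a vertex $v$ and
$\Delta$ for the maximum degree. Isolated vertices are always discarded.
A {\em cover} is a set of vertices that meets every line, and the
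{\em covering number} $\tau=\tau(H)$ is the size of a smallest cover. We
say that $H$ is {\em intersecting} if any two lines meet, and
{\em $r$-uniform} if all lines have size $r$. It is {\em $r$-partite} if
its vertices are split into $r$ {\em sides}, each of which meets every
line exactly once. Asymptotic notation refers to $r\to\infty$, and all
error terms are uniform in $H$.

Any line of an intersecting $r$-uniform hypergraph is a cover, so
$\tau\le r$. The intersecting case of Ryser's conjecture asserts that
$\tau\le r-1$ if the hypergraph is $r$-partite. Counterexamples have
recently been announced \cite{OAI}, but even the value $r-1$ is hard to
reach. It is attained when $r-1$ is a prime power, by truncated
projective planes, and when $r-2$ is a prime power \cite{ABPS}. Haxell
and Scott \cite{HS} obtained $\tau\ge r-4$ for all large $r$.

Mansour, Song and Yuster \cite{MSY} introduced the least size $f(r)$ of
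an intersecting $r$-partite hypergraph with $\tau\ge r-1$. (We put
$f(r)=\infty$ if there is none.) They conjectured that $f(r)$ is linear
in $r$, and showed that $f(r)\ge(2.764-o(1))r$. Aharoni, Bar\'at and
Wanless \cite{ABW} found $f(6)$ and $f(7)$, and proved that
\[
f(r)\ge 293r/96+O(1)\ge3.052r+O(1).
\]
They deduced this, by a greedy argument, from a theorem on degrees:
$\Delta$ is at least $3$, $4$ or $5$ once $\tau/r$ asymptotically exceeds
$1/2$, $2/3$ or $25/32$, respectively. They also asked whether each lower
bound $\Delta\ge d$ is forced by some value of $\tau/r$ below $1$.

The same problem for $r$-uniform hypergraphs with $\tau=r$ is due to
Erd\H{o}s and Lov\'asz \cite{EL}, and Kahn \cite{Kahn94} showed that
$O(r)$ lines suffice there. Sivashankar \cite{Siv} recently proved that
$\big((41-\sqrt{19})/12-o(1)\big)r\approx3.053r$ lines are necessary, by
applying an edge-colouring theorem of Kahn to the vertices of degree $4$.
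His argument applies equally when $\tau\ge r-1$, and it gives the best
earlier lower bound on $f(r)$ of which we are aware.

In \S\ref{s:bounds} we prove that every intersecting $r$-partite
hypergraph satisfies
\[
\tau\le0.6915r+|H|/19+o(r).
\]
It follows that $f(r)\ge5.86r$ for large $r$. We also show that $\Delta$
is at least $5$, $6$, $7$ or $8$ once $\tau/r$ asymptotically exceeds
$3/4$, $4/5$, $5/6$ or $6/7$, respectively. These four thresholds are best
possible, and they answer the question from \cite{ABW} for $d\le8$. We do
not expect the constant $5.86$ to be optimal, and the section ends with
some open problems.

All of these bounds rest on one inequality, which is proved in
\S\ref{s:frac}. Averaging over the lines gives a good fractional cover,
and the difficulty is to round it when some pairs of lines share a
positive proportion of their vertices. Kahn and Kayll \cite{KK} extended
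Pippenger's covering theorem to handle such pairs, provided that no three
lines have so large an intersection. We cannot assume this. Instead we
treat the large intersections by a random process, modelled on the local
search for weighted set cover of Gupta, Lee and Li \cite{GLL}, and only
then apply Pippenger's theorem.

\section{How do the degrees limit the covering number?}\label{s:bounds}

We begin with the inequality just mentioned. It bounds $\tau$ by a sum of
weights, one for each vertex, that depend only on the degrees. Fix
$\mu\in[0,2/5]$. Put $\varphi_1=\psi_1=1$, and for $a\ge2$ define
$\varphi_a$ and $\psi_a$ by
\begin{equation}\label{e:phi}
(1-\mu)(\varphi_a-\varphi_{a-1})+\frac{\mu\varphi_{a-1}}{a-1}=\frac1a,
\qquad
\psi_a=\frac{a(\varphi_a-1)}{a-1}.
\end{equation}
When $\mu=0$ the $\varphi_a$ are the harmonic numbers. We will see in
Lemma~\ref{l:life} that $1\le\varphi_a\le a$, so that $0\le\psi_a\le a$.
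For real $x$ and $y\ge0$ let
\[
g_a(x,y)=\max\big\{\varphi_ax,\ \ \psi_ax+(a-\psi_a)y,\ \ (a+\psi_a)y\big\}.
\]
This function is non-decreasing in both variables, positively homogeneous
and subadditive. It equals $(a+\psi_a)y$ whenever $x\le2y$. This is clear
for $a=1$, and for $a\ge2$ it follows from
$a+\psi_a-2\varphi_a=(a-2)(a-\varphi_a)/(a-1)\ge0$. Given two more
parameters $\lambda,\kappa\ge0$, put $w(1)=0$ and
\begin{equation}\label{e:w}
w(k)=\max_{1\le a<k}g_a\big(k-a-\lambda,\ \kappa(k-a)\big)
\qquad(k\ge2).
\end{equation}

\begin{theorem}\label{t:key}
  Fix $\mu\in[0,2/5]$, $\lambda,\kappa\ge0$ and a positive integer $K$.
  Let $H$ be an intersecting $r$-uniform hypergraph with $\Delta\le K$ and
  $\mu(|H|-\lambda r)\le\kappa|H|$. Then
\[
(|H|-\lambda r)\,\tau\le\sum_{v\in V(H)}w\big(d(v)\big)+o(r^2).
\]
\end{theorem}

We postpone the proof to \S\ref{s:frac}. The first consequence is the
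sharp form of the degree theorem of \cite{ABW}.

\begin{theorem}\label{t:deg}
  Let $2\le d\le7$ and let $H$ be an intersecting $r$-uniform hypergraph
  with $\Delta\le d$. Then
\begin{equation}\label{e:deg}
\tau\le(1-1/d)r+o(r).
\end{equation}
  The constant $1-1/d$ cannot be reduced, even for $r$-partite
  hypergraphs. If $H$ is $r$-partite then also
\begin{equation}\label{e:harm}
\tau\le\frac{r|H|}{r+|H|}+o(r).
\end{equation}
\end{theorem}

\begin{proof}
Take $\mu=\kappa=2/5$ and $\lambda=0$, so that
$w(k)=\max_a(k-a)g_a(1,2/5)$. By \eqref{e:phi}, the values of
$g_a(1,2/5)$ for $a=1,\dots,6$ are at most
\[
1,\quad 7/6,\quad 3/2,\quad 1.97,\quad 2.41,\quad 2.85,
\]
respectively. Hence $g_a(1,2/5)\le6/(7-a)\le(k-1)/(k-a)$ whenever
$a<k\le7$. Thus $w(k)\le k-1$ for $k\le7$, and Theorem~\ref{t:key} gives
\[
|H|\,\tau\le r|H|-|V(H)|+o(r^2).
\]
Since $|V(H)|\ge r|H|/d$, this proves \eqref{e:deg}, except when
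$|H|=o(r)$. In that case \eqref{e:deg} follows from $\tau\le|H|$. If $H$
is $r$-partite then every side is a cover, so $|V(H)|\ge r\tau$, which
gives \eqref{e:harm}.

Ray-Chaudhuri and Wilson \cite{RW} proved that a resolvable
$2$-$(m,d,1)$ design exists for all sufficiently large
$m\equiv d\pmod{d(d-1)}$. It has $r=(m-1)/(d-1)$ parallel classes. Its
dual is an intersecting $r$-partite hypergraph with $m$ lines and all
degrees equal to $d$, so $\tau\ge m/d>(1-1/d)r$. This deals with all large
$r\equiv1\pmod d$. For the other values of $r$, add at most $d-1$ sides
made of vertices of degree $1$.
\end{proof}

We now drop the restriction on degrees. For $M\ge0$ and a positive integer
$T$, call the pair $(M,T)$ {\em valid} if all intersecting $r$-partite
hypergraphs satisfy
\begin{equation}\label{e:valid}
\tau\le Mr+|H|/T+o(r).
\end{equation}
For example, $(0,2)$ is valid, because the lines can be covered two at a
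time. The next two lemmas let us derive new valid pairs from old ones.

\begin{lemma}\label{l:greedy}
  If \eqref{e:valid} holds for all intersecting $r$-partite hypergraphs
  with $\Delta<T$, then $(M,T)$ is valid.
\end{lemma}

\begin{proof}
While some vertex has degree at least $T$, put it in the cover and delete
the lines through it. Each such vertex reduces $|H|/T$ by at least $1$.
Apply the hypothesis to the lines that remain.
\end{proof}

\begin{lemma}\label{l:count}
  Let $H$ be an intersecting $r$-partite hypergraph with $n_k$ vertices of
  degree $k$ for each $k$, and let $(M,T)$ be valid. Then
\begin{align}
\sum_k\min\{1,k/T\}\,n_k&\ge r(\tau-Mr)-o(r^2),\label{e:side}\\
n_1+n_2&\le|H|(r+1-\tau).\label{e:line}
\end{align}
\end{lemma}

\begin{proof}
Given a side $V_i$, choose its vertices of degree at least $T$, and use
\eqref{e:valid} to cover the lines through its other vertices. This shows
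that
\[
\tau\le Mr+\sum_{v\in V_i}\min\{1,d(v)/T\}+o(r).
\]
Summing over the sides gives \eqref{e:side}.

Next, suppose that a line $e$ has $a_1$ vertices of degree $1$ and $a_2$
of degree $2$. Its other vertices miss at most $a_2+1$ lines, which can be
covered in pairs. Hence $\tau\le r+1-a_1-a_2/2$. Summing over the lines
gives \eqref{e:line}.
\end{proof}

The two kinds of inequality pull in opposite directions. If $\tau$ is
large then Theorem~\ref{t:key} requires many vertices of high degree,
whereas \eqref{e:side} says that a side with many such vertices yields a
small cover.

\begin{theorem}\label{t:main}
  The pairs $(0.418,8)$, $(0.574,13)$ and $(0.6915,19)$ are valid. In
  particular, every intersecting $r$-partite hypergraph $H$ satisfies
\[
\tau\le0.6915r+|H|/19+o(r).
\]
\end{theorem}

\begin{proof}
Write $c=|H|/r$ and $t=\tau/r$. For all $c\ge0$ we have
\[
\frac{c}{c+1}-\frac c8\le\Big(1-\frac1{\sqrt8}\Big)^2<0.418.
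\]
So $(0.418,8)$ is valid, by \eqref{e:harm} and Lemma~\ref{l:greedy}.

For the other two pairs we may assume that $c\le6$, since otherwise
\eqref{e:valid} follows from $t\le1$. Take $\mu=1/4$. Let $w_1$ be the
function \eqref{e:w} for $(\lambda,\kappa)=(0.5,0.23)$, and let $w_2$ be
the one for $(\lambda,\kappa)=(1.2,0.2)$. In both cases
$\mu(c-\lambda)\le\kappa c$, as Theorem~\ref{t:key} requires. Let $\chi(k)$
be $1$ for $k\le2$ and $0$ otherwise, and put
\begin{align*}
W_1(k)&=1.473k-2\min\{1,\tfrac k2\}-2.45\min\{1,\tfrac k8\}+0.17\chi(k),\\
W_2(k)&=2.16k-2.56\min\{1,\tfrac k2\}-2.72\min\{1,\tfrac k8\}
        -9.1\min\{1,\tfrac k{13}\}+0.72\chi(k).
\end{align*}
Table~\ref{tab} is obtained by direct evaluation of \eqref{e:phi} and
\eqref{e:w}. It shows that $w_1(k)\le W_1(k)$ for $k\le12$ and that
$w_2(k)\le W_2(k)$ for $k\le18$.

\begin{table}[ht]
\[
\begin{array}{r|cc|rcr|rcr}
k&\varphi_k&\psi_k&w_1(k)&a&W_1(k)&w_2(k)&a&W_2(k)\\ \hline
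1&1.00000&1.00000&0.000&&0.336&0.000&&0.56\\
2&1.33333&0.66667&0.500&1&0.503&0.400&1&0.40\\
3&1.55556&0.83333&1.500&1&1.500&0.800&1&0.80\\
4&1.71605&0.95473&2.500&1&2.667&1.800&1&1.92\\
5&1.83971&1.04964&3.500&1&3.833&2.800&1&3.04\\
6&1.93929&1.12714&4.667&2&5.000&3.800&1&4.16\\
7&2.02202&1.19236&6.000&2&6.167&5.067&2&5.28\\
8&2.09240&1.24846&7.334&2&7.334&6.400&2&6.40\\
9&2.15337&1.29754&8.667&2&8.807&7.734&2&7.86\\
10&2.20695&1.34105&10.112&3&10.280&9.067&2&9.32\\
11&2.25459&1.38005&11.667&3&11.753&10.578&3&10.78\\
12&2.29738&1.41533&13.223&3&13.226&12.134&3&12.24\\
13&2.33613&1.44748&&&&13.689&3&13.70\\
14&2.37147&1.47697&&&&15.462&6&15.86\\
15&2.40390&1.50417&&&&17.563&6&18.02\\
16&2.43381&1.52940&&&&19.755&7&20.18\\
17&2.46154&1.55288&&&&22.109&7&22.34\\
18&&&&&&24.490&8&24.50
\end{array}
\]
\caption{\label{tab}The weights for $\mu=1/4$. Values of $w_i$ are rounded
up and values of $W_i$ are rounded down. The columns headed $a$ show where
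the maximum in \eqref{e:w} is attained.}
\end{table}

Suppose first that $\Delta\le12$. We apply Theorem~\ref{t:key} with $w_1$
and then replace $w_1$ by $W_1$. To bound the resulting sum we use
$\sum_kkn_k=cr^2$, inequality \eqref{e:side} for the pairs $(0,2)$ and
$(0.418,8)$, and inequality \eqref{e:line}. After division by $r^2$ we get
\[
(c-0.5)t\le1.473c-2t-2.45(t-0.418)+0.17c(1-t)+o(1).
\]
That is, $(1.17c+3.95)t\le1.643c+1.0241+o(1)$. On the other hand,
\[
(1.17c+3.95)\Big(0.574+\frac c{13}\Big)-1.643c-1.0241
\ge0.09c^2-0.668c+1.243,
\]
and this quadratic is positive because its discriminant is negative. Hence
$t\le0.574+c/13+o(1)$, and $(0.574,13)$ is valid by Lemma~\ref{l:greedy}.

Now suppose that $\Delta\le18$. We argue in the same way with $w_2$ and
$W_2$, using \eqref{e:side} for the pair $(0.574,13)$ as well. This gives
\[
(c-1.2)t\le2.16c-2.56t-2.72(t-0.418)-9.1(t-0.574)+0.72c(1-t)+o(1),
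\]
or $(1.72c+13.18)t\le2.88c+6.36036+o(1)$. This time
\[
(1.72c+13.18)\Big(0.6915+\frac c{19}\Big)-2.88c-6.36036
\ge0.0905c^2-0.997c+2.753,
\]
and again the discriminant is negative. Hence $t\le0.6915+c/19+o(1)$, and
Lemma~\ref{l:greedy} completes the proof.
\end{proof}

Since $19(1-0.6915)=5.8615$, we have:

\begin{corollary}\label{c:f}
  An intersecting $r$-partite hypergraph with $\tau\ge r-o(r)$ has at
  least $(5.8615-o(1))r$ lines. In particular, $f(r)\ge5.86r$ for all
  sufficiently large $r$.
\end{corollary}

The valid pairs in Theorem~\ref{t:main} are presumably not the best ones.
There is a natural candidate that we were unable to prove.

\begin{problem}
Is the pair $(1/2,12)$ valid?
\end{problem}

If it is, then $f(r)\ge(6-o(1))r$. The designs with $d=3$ and $d=4$ in the
proof of Theorem~\ref{t:deg} would both give asymptotic equality in
\eqref{e:valid}. It would also be interesting to know how long designs
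remain extremal.

\begin{problem}
For which $d\ge8$ does \eqref{e:deg} hold for all intersecting
$r$-partite hypergraphs with $\Delta\le d$?
\end{problem}

Finally, the sides entered our argument only through \eqref{e:harm} and
\eqref{e:side}.

\begin{problem}
Does Corollary~\ref{c:f} extend to all intersecting $r$-uniform
hypergraphs?
\end{problem}

\section{From fractional covers to covers}\label{s:frac}

In this section we prove Theorem~\ref{t:key}. Throughout, $K$ and
$\mu\in[0,2/5]$ are fixed, and $x_+=\max\{x,0\}$. We work in the dual
setting, where a ground set is to be covered by subsets. We use the
following fractional version of Pippenger's theorem, which is due to Kahn
(see \cite{Kahn96,KK}).

\begin{theorem}\label{t:pip}
  For every $K$ and $\epsilon>0$ there is a $\gamma>0$ with the following
  property. Let $J$ be a hypergraph whose edges have size at most $K$ and
  carry non-negative weights. Suppose that the edges containing any one
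  vertex have total weight at least $1$, and that the edges containing any
  two distinct vertices have total weight at most $\gamma$. Then $V(J)$ is
  the union of a set of edges whose number is at most $1+\epsilon$ times
  the total weight of $J$.
\end{theorem}

Our other tool is a rounding lemma for set systems of bounded degree,
Lemma~\ref{l:round}. Its proof keeps a partition of the ground set into
pieces. New pieces are inserted at random and take their elements away
from the old ones. From \cite{GLL} we borrow two ideas: a piece is
measured by a concave function of its size, and some insertions are
grouped so as to remove a whole piece at once. For our purposes a cover of
small total cost is not enough. We must bound the probability of using
each individual set, and distant sets must be used independently.

The first lemma will show that a piece of size $j$ has expected lifetime
at most about $\varphi_j$. Let $\cC$ be the cone of concave non-decreasing
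functions $F$ on $\{0,1,\dots,K\}$ with $F(0)=0$. Write
$F'(j)=F(j)-F(j-1)$. On functions vanishing at $0$, define a linear map
$\Lambda$ by $\Lambda F(0)=0$, $\Lambda F(1)=F(1)$ and
\[
\Lambda F(j)=jF'(j)+\frac{\mu j}{j-1}\big(F(j)-jF'(j)\big)
\qquad(2\le j\le K).
\]

\begin{lemma}\label{l:life}
  Let $0<h\le1/(K+1)$. Put $F_0(j)=\min\{j,1\}$ and
  $F_{s+1}=F_s-h\Lambda F_s$. Then $F_s\in\cC$ for all $s$, and
  $h\sum_{s\ge0}F_s(j)=\varphi_j$ for $1\le j\le K$. In particular,
  $1\le\varphi_j\le j$.
\end{lemma}

\begin{proof}
The cone $\cC$ is generated by the functions $F(j)=\min\{j,i\}$ with
$1\le i\le K$. For such a function, $\Lambda F(j)$ equals $j$ if $j\le i$
and $\mu ij/(j-1)$ if $j>i$. Therefore
\[
(F-h\Lambda F)'(j)=
\begin{cases}
1-h&\text{if $j\le i$},\\
h\big(i-\mu(i+1)\big)&\text{if $j=i+1$},\\
h\mu i/\big((j-1)(j-2)\big)&\text{if $j\ge i+2$}.
\end{cases}
\]
These increments are non-negative and non-increasing, because
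$hi\le1-h$ and $i-\mu(i+1)\ge1/5\ge\mu/(i+1)$. Hence $I-h\Lambda$ maps
$\cC$ into itself.

For $j\ge2$ we have
$\Lambda F(j)=j\big((1-\mu)F'(j)+\mu F(j-1)/(j-1)\big)$. So, with
$\varphi_0=0$, equation \eqref{e:phi} says that $\Lambda\varphi=F_0$.
Also, $\Lambda$ is triangular with diagonal entries in $[1,K]$. Thus
$h\sum_s(I-h\Lambda)^s$ converges to $\Lambda^{-1}$, and
$h\sum_sF_s=\varphi$. The last assertion holds because $\varphi\in\cC$
and $\varphi_1=1$.
\end{proof}

Next we construct the grouped insertions. Let $\cL$ and $\cP$ be
partitions of a finite set $X$. For each part $O\in\cP$ of size $a\ge2$,
suppose that a number $\xi_O\in[0,\frac{a-2}{a-1}]$ is given, and put
$b_O=1-\xi_O$. If $|O|=1$, put $\xi_O=0$ and $b_O=2$. A {\em move} is a
collection of disjoint sets, each of which is a part of $\cP$ or a
singleton. Given moves $M(q,\theta)$ for $q\in X$ and $0<\theta<2$, the
{\em rate} of a property is the sum over $q$ of the measure of the set of
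$\theta$ for which $M(q,\theta)$ has that property.

\begin{lemma}\label{l:moves}
For every positive integer $N$ there are moves $M(q,\theta)$ such that:
\begin{enumerate}
\item Each $O\in\cP$ belongs to the move at rate $|O|b_O$. Each singleton
  properly contained in $O$ belongs to the move at rate at most $\xi_O$.
\item Each $L\in\cL$ of size $j\ge2$ is contained in the union of the move
  at rate at least $\frac N{N+1}\cdot\frac j{j-1}$.
\item The move $M(q,\theta)$ lies in, and is determined by, those parts of
  $\cL$ and $\cP$ that can be reached from $q$ by a chain of at most
  $2N+2$ successively intersecting parts.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix that sends an element to a uniformly
random other element of its part in $\cP$, and fixes it if the part is a
singleton. Define $Q$ in the same way from $\cL$. Both matrices are doubly
stochastic. For $q\in X$, let $e_q$ be the unit row vector at $q$ and put
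\[
z_q=\frac1{N+1}\sum_{i=0}^{N}e_q(PQ)^i,
\qquad
u_q=\frac1{N+1}\sum_{i=0}^{N-1}e_q(PQ)^iP.
\]
We regard these vectors as measures on $X$. Note that $z_q(X)=1$,
$u_q\le z_qP$ and $u_qQ\le z_q$. Moreover, for every $p\in X$,
\begin{equation}\label{e:stoch}
\sum_qz_q(p)=1,\qquad\sum_qu_q(p)=\frac N{N+1}.
\end{equation}
For $L\in\cL$ let $\ell_q(L)=u_q(L)/(|L|-1)$ if $|L|\ge2$, and let
$\ell_q(L)=0$ otherwise. We claim that if $p\in L\cap O$, where $O\in\cP$,
then
\begin{equation}\label{e:level}
\ell_q(L)\le z_q(p)+(z_qP)(p)\le b_Oz_q(O)+\xi_Oz_q(p).
\end{equation}
The first inequality holds because
$\ell_q(L)=(u_qQ)(p)+u_q(p)/(|L|-1)$ when $|L|\ge2$. The second is an
equality if $|O|=1$. Otherwise it follows from
$(z_qP)(p)=z_q(O\setminus\{p\})/(|O|-1)\le(1-\xi_O)z_q(O\setminus\{p\})$.

Let $M(q,\theta)$ consist of all $O\in\cP$ with $\theta<b_Oz_q(O)$,
together with all singletons $\{p\}$ such that
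$b_Oz_q(O)\le\theta<\ell_q(L)$, where $O$ and $L$ are the parts containing
$p$. These sets are disjoint. By \eqref{e:level}, a singleton $\{p\}$ of
the second kind occurs for a set of $\theta$ of measure at most
$\xi_Oz_q(p)$. Also, $L$ lies in the union of the move whenever
$\theta<\ell_q(L)$. The first two assertions now follow from
\eqref{e:stoch}, and the third is clear from the definitions of $z_q$ and
$u_q$.
\end{proof}

In the next lemma, two elements are {\em adjacent} if some member of $\cA$
contains both, and distances are measured in the resulting graph.

\begin{lemma}\label{l:round}
  For all $D$ and $\eta>0$ there is an $R$ with the following property.
  Let $\cA$ be a family of non-empty subsets of a finite set $X$, with
  repetitions allowed. Suppose that the members have size at most $K$ and
  that each element is in at most $D$ members. Let $x_O\ge0$ for
  $O\in\cA$, with $\sum_{O\ni q}x_O\ge1$ for all $q\in X$. Let $\cP$ be a
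  random partition of $X$ into members of $\cA$, and put
  $y_O=\mu\Pr(O\in\cP)$. Then there is a random subfamily $\cU$ of $\cA$,
  whose union is always $X$, such that:
\begin{enumerate}
\item $\Pr(O\in\cU)\le g_{|O|}(x_O,y_O)+\eta$ for every $O\in\cA$.
\item There are independent random variables $(\omega_q)_{q\in X}$ such
  that the event $O\in\cU$ is determined by those $\omega_q$ with $q$ at
  distance at most $R$ from $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $2y_O\le x_O\le1$. Indeed, lowering $x_O$ to $1$ or
raising it to $2y_O$ preserves the hypotheses and does not increase
$g_{|O|}(x_O,y_O)$. For a member $O$ of size $a$, dropping the subscript
$O$, define
\[
(\alpha,\beta)=
\begin{cases}
(x,\,0)&\text{if $x\ge ay$},\\[1mm]
\Big(\dfrac{a(x-y)}{a-1},\ \dfrac{ay-x}{a-1}\Big)&\text{if $x<ay$}.
\end{cases}
\]
Put $\xi=0$ in the first case and $\xi=\beta/y$ in the second. As
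$x\ge2y$, this is an allowed value for Lemma~\ref{l:moves}. In both cases
\begin{equation}\label{e:rates}
\alpha+\beta=x,\qquad yab\le\alpha,\qquad y\xi=\beta,\qquad
\alpha\varphi_a+a\beta\le g_a(x,y)\le K.
\end{equation}

A {\em state} is a partition $\cL$ of $X$ into {\em pieces}, each labelled
by a member of $\cA$ that contains it. We start with all pieces singletons,
labelled arbitrarily. Fix a small $h>0$ and a large $N$. One step of the
process consists of the following trials, which are independent given the
current state.

First, for each $q\in X$, with probability $2\mu h$ we take a fresh copy
of $\cP$ and a uniform $\theta\in(0,2)$, and {\em insert} the sets of
$M(q,\theta)$. Each is labelled by the part of $\cP$ containing it. By
Lemma~\ref{l:moves} and \eqref{e:rates}, the expected number of insertions
of the whole of $O$ with label $O$ is at most $h\alpha_O$. For each
singleton properly contained in $O$, the expected number of insertions
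with label $O$ is at most $h\beta_O$. Second, for each of these labelled
sets we make one more trial, which inserts that set alone. Its probability
is chosen to bring the expectation up to exactly $h\alpha_O$ or
$h\beta_O$, respectively.

All inserted elements are removed from their old pieces, and the inserted
sets become new pieces. An element that is inserted more than once is kept
only in the first set containing it, in a fixed order of the trials. Empty
pieces are discarded.

Consider a piece $L$ of size $j$ at the start of a step. No trial inserts
an element twice. So for $p\in L$, the probabilities with which the trials
insert $p$ add up to $h\sum_{O\ni p}x_O\ge h$. If $j\ge2$, the
probabilities with which they insert all of $L$ add up to at least
$h\mu\frac N{N+1}\frac j{j-1}$. Put $h_0=(h-h^2)N/(N+1)$. Since
$1-e^{-\sigma h}\ge\sigma(h-h^2)$ for $0\le\sigma\le1$, each element of
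$L$ is removed with probability at least $h_0$. For $j\ge2$, all of $L$ is
removed with probability at least $h_0\mu j/(j-1)$.

Suppose that $i$ elements of $L$ are removed, and let $F\in\cC$. By
concavity $F(j-i)\le F(j)-iF'(j)$. When $i=j$ this inequality has slack
$F(j)-jF'(j)\ge0$. Therefore
\[
\E F(j-i)\le F(j)-h_0\Lambda F(j).
\]
Let $F_s$ be as in Lemma~\ref{l:life}, with $h_0$ in place of $h$. By
induction on $s$, whatever the current state, a piece of size $j$ is still
non-empty $s$ steps later with probability at most $F_s(j)$. As $F_s$ is
non-decreasing, the expected number of pieces labelled $O$ after $S$ steps
is at most
\[
KF_S(1)+h\sum_{s<S}\big(\alpha F_s(a)+a\beta F_s(1)\big)
\le K(1-h_0)^S+\frac h{h_0}(\alpha\varphi_a+a\beta).
\]
By \eqref{e:rates}, we can choose $h$, $N$ and then $S$, depending only on
$K$ and $\eta$, so that this is at most $g_a(x,y)+\eta$. Let $\cU$ be the
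set of labels in use after $S$ steps.

Each trial of the second kind can be realised by a uniform random variable
attached to an element of its label. Let $\omega_q$ consist of all the
random choices attached to $q$ during the $S$ steps. By
Lemma~\ref{l:moves}, the piece and label of an element after a step are
determined by the previous state and the random choices within distance
$O(N)$ of it. The second assertion follows, with $R=O(NS)$.
\end{proof}

We can now combine the two ways of rounding.

\begin{proof}[Proof of Theorem~\ref{t:key}]
Write $m=|H|$ and $m'=m-\lambda r$. Since $H$ is intersecting, $m\le Kr$.
Fix $\epsilon\in(0,1)$ and let $r$ be large. Constants implied by
$O(\cdot)$ will depend only on $K,\mu,\lambda$ and $\kappa$. It suffices to
prove the theorem with error term $O(\epsilon r^2)$. As $\tau\le r$ and
$w\ge0$, we may assume that $m'\ge\epsilon r$. Put $t_v=w(d(v))/m'$, so
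that $t_v=O\big(1/(\epsilon r)\big)$. We will show that
\begin{equation}\label{e:goal}
\tau\le\sum_vt_v+O(\epsilon r).
\end{equation}
The ground set $X$ will be the set of lines of $H$. For a vertex $v$, let
$B_v\subseteq X$ be the set of lines through $v$.

\step{1}{Separating large intersections from small ones}

Fix a sequence $1=\delta_0>\delta_1>\cdots$, independent of $H$ and $r$, in
which each term is sufficiently small in terms of $\epsilon$ and the
previous term. The sum of $|p\cap q|$ over all pairs of distinct lines is
$\sum_v\binom{d(v)}2\le K^2r^2$. So there is an $i\le K^2/\epsilon^2$ such
that, with $\delta=\delta_i$ and $\delta'=\delta_{i+1}$,
\begin{equation}\label{e:gap}
\sum_{\{p,q\}:\ \delta'r\le|p\cap q|<\delta r}|p\cap q|\le\epsilon^2r^2.
\end{equation}
Below, {\em bounded} means bounded in terms of $\delta$, $\epsilon$ and the
fixed parameters, independently of $\delta'$ and $r$.

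Let $G$ be the graph on $X$ in which $p$ and $q$ are adjacent if
$|p\cap q|\ge\delta r$. Its degrees are at most $K/\delta$. A
{\em cluster} is a non-empty set that is connected in $G$ and is contained
in some $B_v$. The {\em atoms} of $v$ are the vertex sets of the components
of $G[B_v]$. Each line is in a bounded number of clusters. Hence there is
an $\eta\in(0,1)$, with $1/\eta$ bounded, such that the number of clusters
is at most $\epsilon r/\eta$. For a cluster $A$, let $t(A)$ be the sum of
$t_v$ over all $v$ that have $A$ as an atom.

\step{2}{Covering by clusters}

We construct a random family $\cW$ of clusters, with union $X$, such that
the probabilities $\pi_A=\Pr(A\in\cW)$ satisfy
\begin{equation}\label{e:pi}
\eta\le\pi_A\le t(A)+3\eta.
\end{equation}
The event $A\in\cW$ will be determined by independent variables attached to
the lines within $G$-distance $R$ of $A$, where $R$ is bounded.

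Let $\cA$ have one member $(O,A)$, regarded as a copy of the set $O$, for
each cluster $A$ and each non-empty $O\subseteq A$. Every line $p$ gives a
partition $\cP_p$ of $X$ into members of $\cA$, as follows. A line $q$
within $G$-distance $K$ of $p$ forms an {\em exceptional} part
$(\{q\},\{q\})$. For every other line $q$ choose a vertex $v\in p\cap q$,
and assign $q$ to $(v,A)$, where $A$ is the atom of $v$ containing $q$.
Note that $p\in B_v\setminus A$. If the set $O$ of lines assigned to
$(v,A)$ is non-empty, then $(O,A)$ is a part, which we say {\em comes from}
$(v,A)$. Writing $n=d(v)-|A|$, we see that at most $n$ of the partitions
$\cP_p$ have a part that comes from $(v,A)$.

Give each such part the weight $(n-\lambda)_+/(nm')$, and give each
exceptional part the weight $1/m'$. Let $x_{(O,A)}$ be the total weight of
$(O,A)$ over all $m$ partitions. A line $q$ is in one part of each
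partition. The weight of that part is at least $(1-\lambda/n)/m'$, or is
$1/m'$ if the part is exceptional. For each of the $r$ vertices on $q$, the
corresponding terms $1/n$ add up to at most $1$. Hence the members
containing $q$ have total weight at least $(m-\lambda r)/m'=1$.

Apply Lemma~\ref{l:round}, with error $\eta/2^K$, taking $\cP=\cP_p$ for a
uniformly random line $p$. Each occurrence of a member as a part
contributes $\mu/m\le\kappa/m'$ to its value of $y$. For a part of size $j$
coming from $(v,A)$ we have $1\le n\le d(v)-j$, and so
\[
g_j\Big(\frac{(n-\lambda)_+}{nm'},\,\frac\kappa{m'}\Big)
=\frac{g_j(n-\lambda,\kappa n)}{nm'}\le\frac{t_v}n.
\]
Thus the parts coming from $(v,A)$ contribute at most $t_v$ in all. A
member occurs as an exceptional part a bounded number of times, and these
occurrences contribute at most $\eta$ when $r$ is large. By subadditivity
of the $g_j$, the probability that $\cU$ has a member of the form $(O,A)$
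is at most $t(A)+2\eta$. Put $A$ in $\cW$ if this happens. In addition, put
each cluster in $\cW$ independently with probability $\eta$. Then
\eqref{e:pi} holds. The claim about $R$ follows from Lemma~\ref{l:round},
since any two lines in a member of $\cA$ are within $G$-distance $K$.

\step{3}{Assembling clusters into vertices}

Call a pair of distinct lines $p,q$ {\em bad} if they are not adjacent in
$G$ and either $|p\cap q|\ge\delta'r$ or their $G$-distance is at most
$2R$. Call a vertex {\em bad} if it lies on both lines of a bad pair, and
{\em good} otherwise. Balls of radius $2R$ in $G$ have size at most some
bounded number $C$. By \eqref{e:gap}, the number of bad vertices is at most
$\epsilon^2r^2+mC\delta'r\le2\epsilon^2r^2$. Hence
\begin{equation}\label{e:bad}
\sum_{v\text{ bad}}t_v=O(\epsilon r).
\end{equation}
The atoms of a good vertex are more than $2R$ apart, so they belong to
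$\cW$ independently. Also, lines in different atoms of a good vertex share
fewer than $\delta'r$ vertices. Consequently:
\begin{itemize}
\item[$(*)$] For any cluster $A$ and any line $q\notin A$, fewer than
  $\delta'r$ good vertices lie on $q$ and have $A$ as an atom.
\end{itemize}

Define a weighted hypergraph $J$ with vertex set $\cW$. For each good
vertex $v$ all of whose atoms are in $\cW$, the set of these atoms is an
edge of weight $t_v/\prod_A\pi_A$, where the product is over the atoms of
$v$. (Coinciding edges are merged and their weights added.) The expected
total weight is at most $\sum_vt_v$. By $(*)$, the edges containing two
given clusters have total weight $O(\delta'\eta^{-K}/\epsilon)$. By the
choice of $\delta'$, this is at most the number $\gamma$ of
Theorem~\ref{t:pip}.

If $A\in\cW$, then the edges containing $A$ have total weight $Z_A/\pi_A$,
where
\[
Z_A=\sum_vt_v\prod_{A'}\frac{\mathbf 1[A'\in\cW]}{\pi_{A'}}.
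\]
Here $v$ runs over the good vertices having $A$ as an atom, and $A'$ runs
over the other atoms of $v$. The variable $Z_A$ is independent of the event
$A\in\cW$, and $t(A)-\E Z_A$ is the sum of $t_v$ over the bad vertices
having $A$ as an atom. There are at most $r$ terms in $Z_A$, each of size
$O\big(\eta^{-K}/(\epsilon r)\big)$. The terms for $v$ and $v'$ are
independent unless $B_{v'}\setminus A$ has a line within distance $2R$ of
$B_v\setminus A$. By $(*)$, for each $v$ this happens for at most
$KC\delta'r$ vertices $v'$. So the variance of $Z_A$ is
$O(C\delta'\eta^{-2K}/\epsilon^2)$, which is at most $\eta^2$ by the choice
of $\delta'$.

For each $A\in\cW$, add to $J$ the edge $\{A\}$ with weight
$(1-Z_A/\pi_A)_+$. Now $J$ always satisfies the hypotheses of
Theorem~\ref{t:pip}. By \eqref{e:pi} and the variance bound, the expected
weight added for a cluster $A$ is
\[
\E(\pi_A-Z_A)_+\le t(A)-\E Z_A+4\eta.
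\]
By \eqref{e:bad} and the choice of $\eta$, the sum of these quantities over
all clusters is $O(\epsilon r)$. Thus, for some outcome, $\cW$ is the union
of at most $(1+\epsilon)\big(\sum_vt_v+O(\epsilon r)\big)$ edges of $J$.
The clusters in any one edge of $J$ lie in a single set $B_v$, and the
clusters in $\cW$ include every line. So we have found a cover of $H$ of at
most this size. As $\tau\le r$, this proves \eqref{e:goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABPS}
A.~Abu-Khazneh, J.~Bar\'at, A.~Pokrovskiy and T.~Szab\'o,
A family of extremal hypergraphs for Ryser's conjecture,
{\em J. Combin. Theory Ser. A} {\bf161} (2019), 164--177.

\bibitem{ABW}
R.~Aharoni, J.~Bar\'at and I.\,M.~Wanless,
Multipartite hypergraphs achieving equality in Ryser's conjecture,
{\em Graphs Combin.} {\bf32} (2016), 1--15.

\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz,
Problems and results on 3-chromatic hypergraphs and some related questions,
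in {\em Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{GLL}
A.~Gupta, E.~Lee and J.~Li,
A local search-based approach for set covering, arXiv:2211.04444.

\bibitem{HS}
P.~Haxell and A.~Scott,
A note on intersecting hypergraphs with large cover number,
arXiv:1609.05458.

\bibitem{Kahn94}
J.~Kahn,
On a problem of Erd\H{o}s and Lov\'asz II: $n(r)=O(r)$,
{\em J. Amer. Math. Soc.} {\bf7} (1994), 125--143.

\bibitem{Kahn96}
J.~Kahn,
A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,
{\em Random Structures Algorithms} {\bf8} (1996), 149--157.

\bibitem{KK}
J.~Kahn and P.\,M.~Kayll,
Fractional v. integral covers in hypergraphs of bounded edge size,
{\em J. Combin. Theory Ser. A} {\bf78} (1997), 199--235.

\bibitem{MSY}
T.~Mansour, C.~Song and R.~Yuster,
A comment on Ryser's conjecture for intersecting hypergraphs,
{\em Graphs Combin.} {\bf25} (2009), 101--109.

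\bibitem{OAI}
OpenAI,
A counterexample to Ryser's covering conjecture,
preprint, 2026, \texttt{github.com/openai/math}.

\bibitem{RW}
D.\,K.~Ray-Chaudhuri and R.\,M.~Wilson,
The existence of resolvable block designs,
in {\em A Survey of Combinatorial Theory}, North-Holland, 1973, 361--375.

\bibitem{Siv}
V.~Sivashankar,
An improved lower bound for the Erd\H{o}s--Lov\'asz cover number problem,
arXiv:2606.24878.

\end{thebibliography}

\end{document}
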